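# A short proof of the simplex slicing lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved that the central section of the regular simplex parallel to a facet has minimal volume up to a factor $1-o(1)$. Ambrus and Gárgyán recently removed this factor. We give a short real-variable proof of both results, including the equality case. We show that when the vertices are mapped to a parabola, the centroids of parallel sections trace the graph of a convex function. One tangent line to this graph reduces the problem to a beta integral.

## 1. Introduction

Let $n\ge2$ and $N=n+1$. Let $\Delta=\operatorname{conv}(e_1,\dots,e_N)\subset\mathbb R^N$ be the regular $n$-simplex, which has volume $\sqrt N/n!$. Its hyperplane sections through the centroid are the sets $\Delta\cap a^\perp$ with
$$\sum_j a_j=0,\qquad \sum_j a_j^2=1. \tag{1}$$
Define $\sigma(a)$ by
$$\operatorname{vol}_{n-1}(\Delta\cap a^\perp)=\frac{\sqrt{n+1}}{(n-1)!}\,\sigma(a).$$
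The section is parallel to a facet when $n$ coordinates of $a$ are equal. It is then a copy of that facet scaled by $n/N$, so $\sigma(a)=(n/N)^{n-1/2}$.

**Theorem.** *For every $a$ satisfying (1),*
$$\sigma(a)\ \ge\ \Big(\frac n{n+1}\Big)^{n-1/2}\ >\ \frac1e .$$
*The first inequality is an equality if and only if the section is parallel to a facet.*

**Corollary.** *Let $Y_1,Y_2,\dots$ be independent standard exponential random variables, and let $u\in\mathbb R^m$ be any unit vector. The density of $\sum_j u_j(Y_j-1)$ at $0$ is at least $1/e$, with equality for $u=(1,0,\dots,0)$.*

### Previous results

Webb [W] proved the sharp upper bound $\sigma\le1/\sqrt2$, and Brzezinski [B] proved $\sigma\ge1/(2\sqrt3)$.

The bound $\sigma\ge1/e$ is the main theorem of Tang [T], who also proved the Corollary. He writes $\sigma$ as a Fourier integral and constructs an implicitly defined contour on which the integrand is positive. He then moves the integral to that contour and estimates it by two differential inequalities.

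The sharp bound and its equality case are due to Ambrus and Gárgyán [AG]. They apply Lagrange multipliers and zero counting to the Fourier integral, and find that a critical vector has at most three distinct nonzero coordinates. They treat the two- and three-value cases by residues. The three-value case also needs a differential equation and a study of second and third derivatives at critical points. An induction handles zero coordinates.

These are the only two earlier proofs of $\sigma\ge 1/e$ that I know. Tang and Tkocz [TT, final section] raise the question of an alternative approach using convexity.

### What is new

The statements above are known. What is new is the proof and, to my knowledge, the convexity statement behind it (Lemma 2). The proof treats all vectors $a$ at once and gives the sharp constant directly. It uses no Fourier transform, complex analysis, or analysis of critical points.

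Besides calculus, the proof of the Theorem uses three textbook facts:

* Brunn's theorem: for a convex body of dimension $n$, the volume of parallel hyperplane sections, raised to the power $1/(n-1)$, is concave on its support.
* Euler's integral $\int_0^1t^{\alpha-1}(1-t)^{\beta-1}dt=\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta)$, for $\alpha,\beta>0$.
* The series $(\log\Gamma)''(t)=\sum_{k\ge0}(t+k)^{-2}$, for $t>0$.

## 2. A convex function

Let $D=(D_1,\dots,D_N)$ be uniformly distributed on $\Delta$, and put
$$X=\sum_j a_jD_j,\qquad Q=\sum_j a_j^2D_j .$$
By (1), $\mathbb EX=0$ and $\mathbb EQ=1/N$. On the interval $I=(\min_j a_j,\max_j a_j)$, which contains $0$, the density of $X$ is
$$f(x)=\frac{\operatorname{vol}_{n-1}\{y\in\Delta:\langle a,y\rangle=x\}}{\operatorname{vol}_n\Delta}.$$
It is bounded, positive and continuous on $I$, and we set $f=0$ elsewhere. In particular, $\sigma(a)=f(0)/n$.

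Define
$$g(x)=\int_x^\infty tf(t)\,dt=-\int_{-\infty}^x tf(t)\,dt .$$
Then $g>0$ on $I$ and $g=0$ elsewhere. Our main object is the continuous function
$$q(x)=x^2+N\,\frac{g(x)}{f(x)},\qquad x\in I. \tag{2}$$

**Lemma 1.** $\mathbb E[Q\mid X]=q(X)$.

*Proof.* Let $\varphi\in C^1(\mathbb R)$ and $i\ne j$. The function $y_iy_j\,\varphi(\langle a,y\rangle)$ vanishes at both ends of every chord of $\Delta$ parallel to $e_i-e_j$. So its derivative in this direction has mean zero:
$$\mathbb E\big[(a_i-a_j)D_iD_j\,\varphi'(X)\big]=\mathbb E\big[(D_i-D_j)\varphi(X)\big].$$
This also holds for $i=j$. Multiply by $a_i$ and sum over all $i,j$. Since $\sum D_j=1$ and $\sum a_i=0$, we get
$$\mathbb E\big[(Q-X^2)\varphi'(X)\big]=N\,\mathbb E[X\varphi(X)]=N\int g\,\varphi' ,$$
where the last step is an integration by parts. As $\varphi'$ is an arbitrary continuous function, the lemma follows. ∎

Thus $(x,q(x))$ is the image of the centroid of the section at level $x$ under the linear map $e_j\mapsto(a_j,a_j^2)$.

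**Lemma 2.** *The function $q$ is convex on $I$.*

*Proof.* Call a finite signed measure on $\mathbb R$ a *valley* if it is nonpositive on some interval $J$ and nonnegative off $J$. The interval may be empty, a point, or unbounded. We build the simplex by taking cones repeatedly, and check that each step preserves valleys.

*Taking cones.* Let $t_1,\dots,t_N$ be independent, where $t_k$ has density $kt^{k-1}$ on $(0,1)$. Given a point $P_0$, put
$$P_k=e_k+t_k(P_{k-1}-e_k),\qquad k=1,\dots,N.$$
If $P_0$ is an additional basis vector $e_0$, then by induction $P_k$ is uniform on the $k$-simplex $\operatorname{conv}(e_0,\dots,e_k)$. Project $\operatorname{conv}(e_0,\dots,e_N)$ linearly onto $\Delta$ by sending $e_0$ to $e_j$ and fixing the other vertices. The fibre over $y$ is a segment of length proportional to $y_j$. Hence, if we start from $P_0=e_j$, then $P_N$ has density $Ny_j$ with respect to the law of $D$.

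Now apply $\langle a,\cdot\rangle$. For a finite signed measure $\mu$, let $T_k\mu$ be the image of $\mu(dz)\otimes kt^{k-1}dt$ under $(z,t)\mapsto a_k+t(z-a_k)$. We have shown that
$$(T_N\cdots T_1\delta_{a_j})(A)=N\,\mathbb E\big[D_j\mathbf 1_{\{X\in A\}}\big]\qquad\text{for Borel sets }A. \tag{3}$$

*Each $T_k$ preserves valleys.* Let $\mu$ be a valley with interval $J$, and translate so that $a_k=0$. Then $T_k\mu$ has the same mass at $0$ as $\mu$. Away from $0$ it has density $k|x|^{k-1}w(x)$, where
$$w(x)=\int_{[x,\infty)}|z|^{-k}\,d\mu(z)\quad(x>0),\qquad w(x)=\int_{(-\infty,x]}|z|^{-k}\,d\mu(z)\quad(x<0).$$
As $x$ moves from $+\infty$ or $-\infty$ towards $0$, the value $w(x)$ starts from $0$. It weakly rises while $x\notin J$ and weakly falls while $x\in J$.

* Suppose $0\in J$. On each half-line $w$ rises and then falls, so once negative it stays negative. Thus $\{w<0\}\cup\{0\}$ is an interval.
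* Suppose $0\notin J$, say $J\subset(0,\infty)$. Then $T_k\mu\ge0$ on $(-\infty,0]$. On the positive half-line $w$ rises, falls, and rises again. Thus $\{w<0\}$ is an interval.

In both cases $T_k\mu$ is a valley, with the interval just named.

*Conclusion.* Let $\ell$ be an affine function. The measure
$$\mu=\frac1N\sum_j\big(a_j^2-\ell(a_j)\big)\delta_{a_j}$$
is a valley, with $J=\{x:x^2<\ell(x)\}$. By (3) and Lemma 1,
$$(T_N\cdots T_1\mu)(A)=\mathbb E\big[(Q-\ell(X))\mathbf 1_{\{X\in A\}}\big]=\int_{A\cap I}(q-\ell)f .$$
This measure is therefore a valley. So the continuous function $q-\ell$ cannot have the strict signs $-,+,-$ at points $x_1<x_2<x_3$ of $I$. If $q$ were not convex, its graph would pass strictly above one of its chords, and raising that chord slightly would produce exactly these signs. ∎

## 3. Proof of the Theorem

If $a$ has $\alpha$ coordinates equal to $s$ and the other $\beta$ equal to $-r$, then $q$ is affine and $X$ has a beta distribution on $(-r,s)$. For general $a$, the tangent to $q$ at $0$ selects such a distribution, with real parameters $\alpha,\beta$, to compare with.

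**Step 1: the tangent line.** Let $\ell(x)=q(0)+q'_+(0)x$, where $q'_+$ is the right derivative. By Lemma 2, $q\ge\ell$ on $I$. Since $q(0)>0$, we can factor
$$\ell(x)-x^2=(r+x)(s-x)\qquad\text{with } r,s>0 .$$
Thus $q(0)=rs$ and $q'_+(0)=s-r$. By (2),
$$Ng(x)\ge(r+x)(s-x)f(x)\quad\text{for all }x\in\mathbb R,\qquad Ng(0)=rs\,f(0). \tag{4}$$
By Lemma 1,
$$rs=\mathbb E\,\ell(X)\le\mathbb E\,q(X)=\mathbb EQ=\frac1N. \tag{5}$$
Put $\alpha=\dfrac{Nr}{r+s}$ and $\beta=\dfrac{Ns}{r+s}$, so that $\alpha+\beta=N$.

**Step 2: comparison with a beta density.** On $(-r,s)$ define
$$h(x)=f(0)\Big(1+\frac xr\Big)^{\alpha-1}\Big(1-\frac xs\Big)^{\beta-1},\qquad G(x)=\frac{(r+x)(s-x)}N\,h(x),$$
and let both functions vanish elsewhere. Then $G$ is continuous on $\mathbb R$ and $G(0)=g(0)$. On $(-r,s)$,
$$G'(x)=\frac{\alpha(s-x)-\beta(r+x)}N\,h(x)=-x\,h(x).$$
Multiplying (4) by $h/N$ gives $gh\ge Gf$. The function $g/G$ is locally Lipschitz on $(-r,s)$, and almost everywhere
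$$\Big(\frac gG\Big)'=x\,\frac{gh-Gf}{G^2}.$$
So $g/G$ is smallest at $0$, where it equals $1$. Hence $g\ge G$ on all of $\mathbb R$.

We have $g(0)-g(x)=\int_0^xtf(t)\,dt$ and $G(0)-G(x)=\int_0^xth(t)\,dt$. Tonelli's theorem on each half-line now gives
$$1=\int f=\int_{\mathbb R}\frac{g(0)-g(x)}{x^2}\,dx\ \le\ \int_{\mathbb R}\frac{G(0)-G(x)}{x^2}\,dx=\int h .$$
By Euler's integral, $\int h=f(0)\,r^{1-\alpha}s^{1-\beta}(r+s)^n\,\Gamma(\alpha)\Gamma(\beta)/n!$. Since $r/\alpha=s/\beta=(r+s)/N$, the inequality becomes
$$1\le f(0)\,\sqrt{rs}\;\frac{N^n}{n!}\,\gamma(\alpha)\gamma(\beta),\qquad\text{where }\ \gamma(t)=t^{1/2-t}\,\Gamma(t). \tag{6}$$

**Step 3: $1\le\alpha\le n$.** By Brunn's theorem, $f^{1/(n-1)}$ is concave on $I$, so it lies below its right tangent at $0$. Thus
$$f(x)\le f(0)(1+\lambda x)_+^{\,n-1},\qquad \lambda=\frac{f'_+(0)}{(n-1)f(0)}=\frac{r-s}{(n-1)rs}.$$
The last equality comes from differentiating $Ng=(q-x^2)f$ from the right at $0$, where $g'(0)=0$.

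Note that $g(0)$ is the integral of $|x|f(x)$ over either half-line. If $\lambda\ne0$, choose the one on which $\lambda x<0$. This gives
$$\frac{rs}N=\frac{g(0)}{f(0)}\le\int_0^{1/|\lambda|}t\,(1-|\lambda|t)^{n-1}\,dt=\frac1{nN\lambda^2}.$$
So $n(r-s)^2\le(n-1)^2rs$, and this also holds if $\lambda=0$. Adding $4nrs$ to both sides yields $n(r+s)^2\le N^2rs$, that is, $\alpha\beta\ge n$. As $\beta=n+1-\alpha$, this means $1\le\alpha\le n$.

**Step 4: the constant.** The function $\gamma$ is strictly log-convex, because
$$(\log\gamma)''(t)=\sum_{k\ge0}\frac1{(t+k)^2}-\frac1{2t^2}-\frac1t=\frac12\sum_{k\ge0}\Big(\frac1{t+k}-\frac1{t+k+1}\Big)^2>0 .$$
So $\gamma(\alpha)\gamma(N-\alpha)$ attains its maximum over $[1,n]$ exactly at the two endpoints:
$$\gamma(\alpha)\gamma(\beta)\le\gamma(1)\gamma(n)=n!\;n^{-n-1/2}. \tag{7}$$
Inserting (5) and (7) into (6) gives $1\le f(0)\,N^{n-1/2}\,n^{-n-1/2}$. Therefore
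$$\sigma(a)=\frac{f(0)}n\ \ge\ \Big(\frac n{n+1}\Big)^{n-1/2}>\Big(1+\frac1n\Big)^{-n}>\frac1e .$$

**Equality.** Sections parallel to a facet attain the bound, as noted in the introduction. Conversely, suppose the bound is attained. Then (7) is an equality, so $\alpha\in\{1,n\}$. Also (5) is an equality, so $q=\ell$ on $I$, and hence $(r+x)(s-x)=Ng/f>0$ on $I$.

The numbers $(r+a_j)(s-a_j)$ are therefore nonnegative, and by (1) their sum is $Nrs-1=0$. So every $a_j$ equals $-r$ or $s$. Since $\sum_j(a_j+r)=Nr=\alpha(r+s)$, exactly $\alpha$ coordinates equal $s$. Thus $n$ coordinates of $a$ coincide. ∎

## 4. Proof of the Corollary

Let $p$ be the density of $Z=\sum_{j\le m}u_j(Y_j-1)$. If $u$ has only one nonzero coordinate, then $Z$ has the law of $\pm(Y_1-1)$ and $p(0)=1/e$. Otherwise $p$ is bounded and continuous, being a convolution of two square-integrable densities.

We pad $u$ to a vector with sum zero. Let $c=\sum_ju_j$, $k\ge1$ and $N=n+1=m+k$, and put
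$$b=\Big(u,-\frac ck,\dots,-\frac ck\Big)\in\mathbb R^N,\qquad W_k=\frac ck\sum_{j=m+1}^{N}(Y_j-1).$$
Then $|b|^2=1+c^2/k$, the vector $a=b/|b|$ satisfies (1), and $Z-W_k=\sum_jb_jY_j$.

We use the standard decomposition $(Y_1,\dots,Y_N)=SD$. Here $D$ is uniform on $\Delta$, and $S$ is independent of $D$ with density $t^ne^{-t}/n!$ on $(0,\infty)$. In particular $\mathbb E S^{-1}=1/n$. Computing the density of $Z-W_k=|b|SX$ in two ways gives
$$\mathbb E\,p(x+W_k)=\mathbb E\Big[\frac1{|b|S}\,f\Big(\frac x{|b|S}\Big)\Big]\qquad\text{for almost every }x .$$
Both sides are continuous at $x=0$ by dominated convergence. By the Theorem,
$$\mathbb E\,p(W_k)=\frac{f(0)}{n|b|}=\frac{\sigma(a)}{|b|}\ge\frac1{e\sqrt{1+c^2/k}} .$$
Let $k\to\infty$. Since $\mathbb EW_k^2=c^2/k\to0$, the left side tends to $p(0)$. Hence $p(0)\ge1/e$. ∎

## 5. Sources of the ideas

No result from the works below is used in the proofs, but several ideas have precedents there or are classical.

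* The ratio $g/f$ is the *Stein kernel* of $X$. Lemma 1 is the usual integration by parts for the Dirichlet distribution.
* Comparing a Stein kernel with a quadratic one is a known way to obtain tail bounds; see Eden and Viens [EV]. A Gaussian analogue of the monotonicity of $g/G$ appears in Saumard [S].
* The preservation of valleys is a variation-diminishing argument in the tradition of Schoenberg and Karlin [K]. Ambrus and Gárgyán use related zero counting, for exponential convolutions, to restrict critical vectors.
* Step 3 is a comparison with a cone, as in Grünbaum's inequality.
* Step 4 is the classical convexity of the remainder in Stirling's formula. For integer $\alpha$, inequality (7) is the two-value comparison in [AG].
* The link between simplex sections and exponential variables in Section 4 goes back to Webb [W].
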